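\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[dfn]{Remark}

\newcommand{\bolda}{{\mathbf{a}}}
\newcommand{\boldb}{{\mathbf{b}}}
\newcommand{\del}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\bar}{\overline}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}

\begin{document}

\title[Resonance and reducibility via weights]
{Resonance and reducibility of $A$-hypergeometric systems via Euler weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


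\begin{abstract}
By a theorem of Schulze and Walther, an $A$-hypergeometric system has
irreducible monodromy exactly when $A$ is a pyramid over a resonance center of
the parameter.

We give an elementary proof, valid for all $A$, that uses no homological
algebra, no direct images and no series solutions.
\end{abstract}

\subjclass{13N10, 14M25, 33C70}

\keywords{hypergeometric, toric, Weyl algebra, weight, resonance, monodromy}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gel'fand, Graev, Kapranov and Zelevinski{\u\i} discovered in the 1980's that
much of the classical theory of hypergeometric functions is governed by toric
geometry. To an integer $d\times n$-matrix $A$ and a parameter $\beta\in\CC^d$
they attached a module $M_A(\beta)$ over the Weyl algebra, the
\emph{$A$-hypergeometric} or \emph{GKZ-system}.

Whether this system has smaller constituents depends on the position of $\beta$
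relative to the faces of the cone spanned by $A$. One calls $\beta$
\emph{resonant} if $\beta\in\ZZ A+\CC F$ for a proper face $F$. A minimal face
$F$, proper or not, with $\beta\in\ZZ A+\CC F$ is a \emph{resonance center}.
For any such center, Schulze and Walther \cite[Thms.~4.1, 5.1]{SW12} established
the following dichotomy:
\begin{enumerate}
\item[(I)] if $A$ is not a pyramid over $F$, then $M_A(\beta)$ has reducible
monodromy;
\item[(II)] if $A$ is a pyramid over $F$, then $M_A(\beta)$ has irreducible
monodromy.
\end{enumerate}
We reprove these statements as Theorems~\ref{thm-red} and \ref{thm-irr}. The
ring $\CC[\NN A]$ need not be Cohen--Macaulay or standard graded, and $\NN A$
may have units.

The core of (II) is the nonresonant case $F=A$. For standard graded
Cohen--Macaulay rings it was obtained in \cite[Thm.~2.11]{GKZ90} by means of
perverse sheaves. In the standard graded setting, Beukers \cite{Beu11} found a
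proof based on logarithmic series solutions, and added a converse in the
Cohen--Macaulay case. Saito \cite{Sai11} treated irreducibility through the ring
of differential operators on the toric variety. The proof of (II) in \cite{SW12}
starts from the description \cite{SW09} of $M_A(\beta)$ as the Fourier transform
of a direct image. The proof of (I) there starts from Walther's theorem
\cite[Thm.~3.15]{Wal07} that reducibility depends only on $\beta$ modulo $\ZZ A$,
which in turn uses the reducibility of all rank-jumping systems
\cite[Thm.~3.3]{Wal07}. Both starting points rest on the Euler--Koszul homology
of \cite{MMW05}.

None of these results is used below. Lemma~\ref{lem-face} shows that a vector
killed by a partial derivative gives rise to a face along which $\beta$ is
resonant. For nonresonant $\beta$ one may therefore cancel partial derivatives,
and (II) becomes an application of the Nullstellensatz to a translation
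invariant ideal. For (I), we combine the same lemma with a count of dimensions
and Nakayama's lemma. A twist by a rank one module takes care of pyramids. Beyond
textbook algebra and convexity, the only result quoted is formula
\eqref{eq-degree} for the degree of a projective toric variety. In particular, we
prove the rank estimates that we need.

Several ideas are borrowed. Lemma~\ref{lem-rank} is known from
\cite{Ado94,SST00,MMW05}. Viewing all parameters as one finite module is due to
\cite{MMW05}, and another elementary proof of finiteness is in \cite{BGM15}.
Lemma~\ref{lem-vol} is \cite[Lem.~3.13]{Wal07}. Steps~1 and~3 in the proof of
Theorem~\ref{thm-red} adapt the strategy of \cite[\S3]{Wal07}: pass to a prime
annihilator, compare volumes, and move by contiguity to a parameter of minimal
rank. Quotients attached to faces detect reducibility in \cite{Wal07,Beu11,SW12}
as well. Playing the Euler operators of a face against nonresonance goes back to
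Dwork (see \cite[\S2]{Beu11}). Shifted ideals in the ring of the operators
$x_j\del_j$ are a standard tool \cite{MVdB98,SST00}, and our use of them imitates
the usual simplicity proof for skew group rings. What we contribute is the direct
argument of Section~\ref{sec-irr}, and the support argument in Step~2 of
Section~\ref{sec-red}, which allows us to bypass Euler--Koszul homology and both
of Walther's theorems.

\section{Hypergeometric modules and Euler weights}

\subsection{Modules attached to faces}

Let $A$ be an integer $d\times n$-matrix whose columns
$\bolda_1,\dots,\bolda_n$ generate $\ZZ^d$. The letter $A$ also stands for the
set of columns. Repeated columns are permitted, and count once in this set. For
$F\subseteq A$ put $\bar F=A\smallsetminus F$, abbreviate $\bolda_j\in F$ to
$j\in F$, and let $\NN^F$ consist of the $u\in\NN^n$ with $u_j=0$ for all
$j\notin F$. We call $F$ a \emph{face} if some linear form
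$\phi_F\colon\ZZ^d\to\ZZ$ is zero on $F$ and positive on $\bar F$.

Let $D$ be the complex Weyl algebra in $x_1,\dots,x_n,\del_1,\dots,\del_n$, and
put $R=\CC[\del]$ and $K=\CC(x)$. For a left $D$-module $M$, the space
$M(x)=K\otimes_{\CC[x]}M$ is a module over the ring $D(x)$ of differential
operators with rational coefficients. With $\theta_j=x_j\del_j$, the \emph{Euler
operators} are the components $E_1,\dots,E_d$ of $E=\sum_j\bolda_j\theta_j$. For
$u\in\NN^n$ and any polynomial $p$,
\begin{equation}\label{eq-comm}
\del^up(\theta)=p(\theta+u)\del^u,\quad\text{and hence}\quad
(E-\beta)\del^u=\del^u(E-\beta-Au).
\end{equation}
The \emph{toric ideal} $I_A\subseteq R$ is generated by the binomials
$\del^u-\del^v$ with $Au=Av$, and
\[
H_A(\beta)=D\cdot I_A+D\cdot(E-\beta),\qquad M_A(\beta)=D/H_A(\beta).
\]

\begin{dfn}
Following \cite{Wal07,SW12}, $M_A(\beta)$ is said to have \emph{irreducible
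monodromy} when the $D(x)$-module $M_A(\beta)(x)$ is irreducible.
\end{dfn}

For a face $F$, let $I_A^F=I_A+\sum_{j\notin F}R\,\del_j$. If $Au=Av$, then
applying $\phi_F$ shows that both or neither of $u,v\in\NN^n$ lie in $\NN^F$.
Thus $R/I_A^F=\CC[\NN F]$. For $\gamma\in\CC F$ we set
\[
V_F(\gamma)=D(x)\big/\bigl(D(x)\cdot I_A^F+D(x)\cdot(E-\gamma)\bigr),
\]
so that $V_A(\beta)=M_A(\beta)(x)$.

\subsection{Weight vectors}

An element $m$ of a $D$-module has \emph{weight} $\gamma\in\CC^d$ if
$E_im=\gamma_im$ for all $i$. In that case $x^u\del^vm$ has weight
$\gamma+Au-Av$. Therefore $M_A(\beta)$, its submodules and its quotients are
direct sums of weight spaces, with weights in $\beta+\ZZ A$. Each of their
elements is killed by a power of $I_A$, because
$I_A^{k+1}x_j\subseteq D\cdot I_A^k$ by the Leibniz rule.

\begin{lem}\label{lem-face}
Let $N$ be a quotient of $M_A(\beta)$ on which some $\del_k$ is not injective.
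Then there are a proper face $G$ and an element $m\in N$ of weight
$\gamma\in(\beta+\ZZ A)\cap\CC G$ such that $I_A^Gm=0$ and $\del^um\ne0$ for all
$u\in\NN^G$. In particular, $\beta$ is resonant.
\end{lem}

\begin{proof}
The kernel of $\del_k$ on $N$ contains nonzero weight vectors. Choose one of
them, $m$, for which $P=\Ann_R(m)$ is maximal, and let $\gamma$ be its weight.
The ideal $P$ is homogeneous for the $\ZZ^d$-grading $\deg\del_j=-\bolda_j$. If
$f\in R\smallsetminus P$ is homogeneous, then $\Ann_R(fm)=P$ by maximality. So
$P$ is prime. It contains a power of $I_A$, hence $I_A$ itself.

Let $G=\{\bolda_j\mid\del_j\notin P\}$. Then $\bolda_k\notin G$, and
$\del^u\notin P$ exactly when $u\in\NN^G$. As $I_A\subseteq P$, a relation
$Au=Av$ with $u\in\NN^n$ and $v\in\NN^G$ forces $u\in\NN^G$. In other words, the
elements of $\bar G$ satisfy no nontrivial nonnegative relation in
$\QQ^d/\QQ G$. Some linear form on this quotient is therefore positive on all of
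them. Thus $G$ is a proper face, and $I_A^G\subseteq P$.

Finally, if a linear form $\lambda$ on $\CC^d$ vanishes on $G$, then
\[
\lambda(\gamma)m=\lambda(E)m=\sum_{j\notin G}\lambda(\bolda_j)x_j\del_jm=0.
\]
Hence $\gamma\in\CC G$.
\end{proof}

\subsection{Rank and volume}

Let $F\subseteq A$ and $r=\dim\CC F$. We write $\vol(F)$ for the $r$-dimensional
volume of the convex hull of $F\cup\{0\}$, normalized so that a unimodular
simplex of the lattice $\ZZ F$ has volume $1$. It is a positive integer, equal to
$1$ if $r=0$. The degree formula for projective toric varieties
(\cite{Kho92}, \cite[Thm.~4.16]{Stu96}), applied to $F\cup\{0\}$, states that
\begin{equation}\label{eq-degree}
\#\{Au\mid u\in\NN^F,\ |u|\le k\}\sim\vol(F)\,\frac{k^r}{r!}
\qquad(k\to\infty),
\end{equation}
where $|u|=\sum_ju_j$.

Now let $F$ be a face, and consider
\[
W_F=D(x)/D(x)\cdot I_A^F=K\otimes_\CC\CC[\NN F].
\]
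As $I_A^F$ is homogeneous, \eqref{eq-comm} shows that \emph{right} multiplication
by $E_i$ is a well-defined $D(x)$-linear endomorphism $s_i$ of $W_F$. The $s_i$
commute, and $\lambda(s)$ acts as zero if the linear form $\lambda$ vanishes on
$F$. So $W_F$ is a module over the quotient $\Lambda_F$ of $K[s_1,\dots,s_d]$ by
these forms, which is a polynomial ring over $K$ in $r$ variables. Its fiber at
$\gamma\in\CC F$ is
\[
W_F/(s-\gamma)W_F=V_F(\gamma).
\]

\begin{lem}\label{lem-rank}
The $\Lambda_F$-module $W_F$ is finitely generated of rank $\vol(F)$.
Consequently, for every $\gamma\in\CC F$,
\[
\dim_KV_F(\gamma)\ge\vol(F),
\]
and each of the sets $\gamma+\NN F$ and $\gamma-\NN F$ contains a parameter for
which equality holds.
\end{lem}

\begin{proof}
Let $W^k\subseteq W_F$ be the $K$-span of the $\del^u$ with $|u|\le k$. Its
dimension is the left side of \eqref{eq-degree}. The associated graded module
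$\gr W_F$ is the quotient of $K[\xi_1,\dots,\xi_n]$ by a homogeneous ideal that
contains the top degree forms of all elements of $I_A$. On it, $s_i$ induces
multiplication by the $i$-th component of $\sigma=\sum_j\bolda_jx_j\xi_j$.

We claim that $\gr W_F/(\sigma)\gr W_F$ has finite dimension over $K$. It
suffices to show that any common zero $\xi$ of $\sigma$ and of those top degree
forms, with coordinates in an algebraic closure $\bar K$, is the origin. Let
$\tau=\{j\mid\xi_j\ne0\}$, fix an index $i$, and denote by a prime the extension
of $\del/\del x_i$ to $\bar K$. Suppose that $\ell\in\ZZ^\tau$ satisfies
$A\ell=0$, and write $\ell_\pm$ for its positive and negative parts. The top
degree form of $\del^{\ell_+}-\del^{\ell_-}$ vanishes at $\xi$, so it is not a
single term. Hence $|\ell_+|=|\ell_-|$ and $\xi^\ell=1$, which gives
\[
\sum_{j\in\tau}\ell_j=0\quad\text{and}\quad
\sum_{j\in\tau}\ell_j\,\xi_j'/\xi_j=0.
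\]
By linearity, these equations hold for all $\ell\in\bar K^{\,\tau}$ with
$A\ell=0$. Since $\sigma(\xi)=0$, we may take $\ell_j=x_j\xi_j$, and find
$\sum_jx_j\xi_j=0=\sum_jx_j\xi_j'$. Differentiating the first sum and subtracting
the second leaves $\xi_i=0$. This proves the claim.

By the claim and the graded Nakayama lemma, the Rees module $\bigoplus_kW^kz^k$
is finitely generated over $K[z,zs]\subseteq\Lambda_F[z]$, a standard graded
polynomial ring in $r+1$ variables. Its Hilbert function is given by
\eqref{eq-degree}, so its rank is $\vol(F)$. Inverting $z$ and taking degree zero
yields the first assertion.

All fibers of $W_F$ therefore have dimension at least $\vol(F)$, with equality
outside the zeros of some nonzero $g\in\Lambda_F$. In suitable affine coordinates
on $\CC F$, either set $\gamma\pm\NN F$ contains $\NN^r$. So $g$ does not vanish
identically on it.
\end{proof}

\section{Apexes and resonance centers}

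\begin{dfn}
The set $A$ is a \emph{pyramid} over its face $F$ if $|\bar F|+\dim\CC F=d$. An
element $\bolda\in A$ is an \emph{apex} if it is not in the linear span of
$A\smallsetminus\{\bolda\}$.
\end{dfn}

Let $T$ be the set of apexes. For $\bolda\in T$, let $\lambda_\bolda$ be the
linear form with value $1$ on $\bolda$ and $0$ on $A\smallsetminus\{\bolda\}$. It
takes integer values on $\ZZ A$. Being a pyramid over $F$ means that $\bar F$ is
linearly independent modulo $\CC F$, and this is equivalent to
$\bar F\subseteq T$.

\begin{rmk}
It matters here that repeated columns count once. For $A=(1\ \ 1)$ one has
$M_A(0)(x)=K$, and this $A$ is a pyramid over the empty face.
\end{rmk}

\begin{lem}\label{lem-vol}
If $A$ is not a pyramid over the face $F$, then $\vol(F)<\vol(A)$.
\end{lem}

\begin{proof}
Choose $B\subseteq\bar F$ that forms a basis modulo $\CC F$. Then
$\ZZ(F\cup B)=\ZZ F\oplus\ZZ B$, and the convex hull $\Delta$ of
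$F\cup B\cup\{0\}$ arises from that of $F\cup\{0\}$ by erecting successive
pyramids of lattice height one. Hence $\vol(F\cup B)=\vol(F)$.

Suppose that $\vol(A)\le\vol(F)$. Then passing from $F\cup B$ to $A$ enlarges
neither the lattice nor the polytope. So the $B$-coordinates of any
$\bolda\in\bar F$ are nonnegative integers with sum at most $1$. They are not all
zero, as $\phi_F(\bolda)>0$. Thus the $\boldb$-coordinate of $\bolda$ is $1$ for
some $\boldb\in B$, and the only such point of $\Delta$ is $\boldb$. It follows
that $\bar F=B$, so $A$ is a pyramid over $F$.
\end{proof}

The next result removes pyramids from the discussion.

\begin{prp}\label{prp-twist}
Given $\beta\in\CC^d$ with resonance center $F$, there is $\beta^*\in\CC^d$ with
the following properties:
\begin{enumerate}
\item\label{tw1} $V_A(\beta^*)$ is irreducible if and only if $V_A(\beta)$ is;
\item\label{tw2} $\vol(G)<\vol(A)$ for every proper face $G$ with
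$\beta^*\in\ZZ A+\CC G$;
\item\label{tw3} $\beta^*$ is nonresonant if and only if $A$ is a pyramid over
$F$.
\end{enumerate}
\end{prp}

\begin{proof}
Take $\beta^*=\beta+\sum_{\bolda\in T}c_\bolda\bolda$, with $c_\bolda\in\CC$
chosen such that $\lambda_\bolda(\beta^*)\notin\ZZ$ for all $\bolda\in T$.

\eqref{tw1} Let $y_\bolda$ be the sum of the $x_j$ with $\bolda_j=\bolda$.
Conjugation by $\prod_{\bolda\in T}y_\bolda^{c_\bolda}$ is an automorphism of
$D(x)$. It sends $\del_j$ to $\del_j-c_\bolda/y_\bolda$ if
$\bolda_j=\bolda\in T$, and fixes $K$ and the other $\del_j$. So it takes
$E-\beta$ to $E-\beta^*$. Applying the forms $\lambda_\bolda$ to a relation
$Au=Av$ shows that $I_A$ is generated by binomials in the $\del_j$ with
$j\notin T$, together with the differences $\del_i-\del_j$ where
$\bolda_i=\bolda_j$. These generators are fixed. Hence the automorphism carries
$D(x)H_A(\beta)$ to $D(x)H_A(\beta^*)$, and one of these left ideals is maximal
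exactly when the other is.

\eqref{tw2} If $\beta^*\in\ZZ A+\CC G$, then $T\subseteq G$, since
$\bolda\in T\smallsetminus G$ would give $\lambda_\bolda(\beta^*)\in\ZZ$. For
proper $G$ it follows that $\bar G\not\subseteq T$, and Lemma~\ref{lem-vol}
applies.

\eqref{tw3} The form $\phi_F-\sum_{\bolda\in T}\phi_F(\bolda)\lambda_\bolda$
exhibits $F\cup T$ as a face, and $\beta^*\in\ZZ A+\CC(F\cup T)$. If $A$ is not a
pyramid over $F$, this face is proper, so $\beta^*$ is resonant.

Conversely, let $\bar F\subseteq T$, and let $G$ be a face with
$\beta^*\in\ZZ A+\CC G$. As $T\subseteq G$, we can write
$\beta\equiv\sum_{\bolda\in G}t_\bolda\bolda$ modulo $\ZZ A$. For
$\bolda\in\bar F$ we have $t_\bolda\equiv\lambda_\bolda(\beta)\equiv0$ modulo
$\ZZ$, because $\beta\in\ZZ A+\CC F$. Thus $\beta\in\ZZ A+\CC(F\cap G)$. Since
$F\cap G$ is a face, minimality of $F$ gives $F\subseteq G$. Therefore
$G\supseteq F\cup T=A$, and $\beta^*$ is nonresonant.
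\end{proof}

\section{Resonance forces reducibility}\label{sec-red}

We first prove statement (I), which is Theorem~4.1 in \cite{SW12}.

\begin{thm}\label{thm-red}
Suppose that $\beta$ has a resonance center over which $A$ is not a pyramid. Then
the monodromy of $M_A(\beta)$ is reducible.
\end{thm}

\begin{proof}
By Proposition~\ref{prp-twist}, we may assume that $\beta$ is resonant and that
\begin{equation}\label{eq-small}
\vol(G)<\vol(A)\quad\text{for all proper faces $G$ with }\beta\in\ZZ A+\CC G.
\end{equation}
All the modules $V_A(\beta')$ are nonzero by Lemma~\ref{lem-rank}.

\smallskip
\emph{Step 1. If $\beta'\in\beta+\ZZ A$ and $V_A(\beta')$ is irreducible, then
every $\del_j$ is injective on the image of $M_A(\beta')$ in $V_A(\beta')$.}

Otherwise, apply Lemma~\ref{lem-face} to this image to obtain $G$, $m$ and
$\gamma$. By Lemma~\ref{lem-rank}, there is $u\in\NN^G$ with
$\dim_KV_G(\gamma-Au)=\vol(G)$. The element $\del^um$ is nonzero, so it generates
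$V_A(\beta')$. It has weight $\gamma-Au$ and is killed by $I_A^G$. Hence
$V_A(\beta')$ is a quotient of $V_G(\gamma-Au)$, and
\[
\vol(A)\le\dim_KV_A(\beta')\le\vol(G),
\]
contrary to \eqref{eq-small}.

\smallskip
\emph{Step 2. For some $\beta'\in\beta+\NN A$, the module $V_A(\beta')$ is
reducible and has dimension $\vol(A)$.}

As $\beta$ is resonant, we can pick a proper face $G$, a point
$\gamma\in(\beta+\ZZ A)\cap\CC G$, and an index $j\notin G$. Since
$\gamma-\beta\in\NN A-\NN A$, the set $(\beta+\NN A)\cap(\gamma+\NN A)$ contains
a translate of $\NN A$. By Lemma~\ref{lem-rank}, it contains a point $\beta'$
with $\dim_KV_A(\beta')=\vol(A)$. Write $\beta'=\gamma+Av$ with $v\in\NN^n$.

Let $W=W_A$. The fiber of the $K[s]$-module $W/W\del_j$ at $\gamma$ is nonzero,
because it surjects onto $V_G(\gamma)\ne0$. Right multiplication by $\del^v$ is
injective on $W$, since $K[\NN A]$ is a domain. It therefore induces a bijection
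from $W/W\del_j$ to the submodule
\[
W\del^v/W\del_j\del^v\subseteq W/W\del_j\del^v.
\]
By \eqref{eq-comm}, this bijection turns the action of $s-\gamma$ into that of
$s-\beta'$. So $\beta'$ is in the support of the submodule, and hence in that of
the finitely generated $K[s]$-module $W/W\del_j\del^v$. By Nakayama's lemma, the
latter has nonzero fiber at $\beta'$. This says that the coset of $\del_j\del^v$
does not generate $V_A(\beta')$. If $V_A(\beta')$ were irreducible, that coset
would be zero while the coset of $1$ is not, contradicting Step~1.

\smallskip
\emph{Step 3. The module $V_A(\beta)$ is reducible.}

Assume the contrary, and write $\beta'=\beta+Au$ with $u\in\NN^n$. By
\eqref{eq-comm}, right multiplication by $\del^u$ defines a $D(x)$-linear map
$V_A(\beta)\to V_A(\beta')$. If it were injective it would be bijective, since
$\dim_KV_A(\beta)\ge\vol(A)$, and Step~2 excludes this. So the map is zero. This
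means that, for some nonzero $f\in\CC[x]$,
\[
f\del^u=\sum_iP_i(E_i-\beta_i')+\sum_kQ_kg_k
\qquad\text{with }P_i,Q_k\in D,\ g_k\in I_A.
\]
If all entries of $w\in\NN^n$ are large, the Leibniz rule gives
$\del^wP_i=\tilde P_i\del^u$ and $\del^wQ_k=\tilde Q_k\del^u$ with
$\tilde P_i,\tilde Q_k\in D$. Then, by \eqref{eq-comm},
\[
\del^wf\del^u=
\Bigl(\sum_i\tilde P_i(E_i-\beta_i)+\sum_k\tilde Q_kg_k\Bigr)\del^u.
\]
Cancelling $\del^u$ in the domain $D$, we see that $\del^w$ kills the coset of
$f$ in $M_A(\beta)$. But this coset has nonzero image in $V_A(\beta)$, as $f$ is
a unit of $K$. This contradicts Step~1.
\end{proof}

\section{Nonresonance forces irreducibility}\label{sec-irr}

It remains to prove statement (II), which is Theorem~5.1 in \cite{SW12}.

\begin{thm}\label{thm-irr}
Suppose that $\beta$ has a resonance center over which $A$ is a pyramid. Then the
monodromy of $M_A(\beta)$ is irreducible.
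\end{thm}

\begin{proof}
By Proposition~\ref{prp-twist}, we may assume that $\beta$ is nonresonant. Put
$M=M_A(\beta)$, and let $e\in M$ be the coset of $1$. We have $M(x)\ne0$ by
Lemma~\ref{lem-rank}, and every nonzero submodule of $M(x)$ has nonzero preimage
in $M$. So it suffices to show that every nonzero $D$-submodule $N\subseteq M$
contains $e$. By Lemma~\ref{lem-face}, all monomials $\del^u$ act injectively on
$M$ and on $M/N$.

Consider the ideal
\[
J=\{p\in\CC[\theta]\mid p(\theta)e\in N\}.
\]
It contains the components of $E-\beta$, which generate the vanishing ideal of
the affine space $Y=\{\theta\in\CC^n\mid A\theta=\beta\}$. If $Au=Av$, then
$\del^ue=\del^ve$, and \eqref{eq-comm} gives
\begin{equation}\label{eq-shift}
\del^up(\theta)e=p(\theta+u)\del^ve=\del^vp(\theta+u-v)e.
\end{equation}
As $\del^v$ is injective on $M/N$, it follows that $J$ is stable under
translation by $\ker_\ZZ(A)$. This lattice is Zariski dense in $\ker_\CC(A)$. So
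the zero set $\Var(J)\subseteq Y$ is either empty or all of $Y$.

Now pick a nonzero weight vector $m\in N$. It is a linear combination of elements
$x^a\del^be$ that share the same value of $A(b-a)$. Choose $w\in\NN^n$ with
$w\ge a$ for all $a$ that occur. Since $\del^ax^a\in\CC[\theta]$, we have
$\del^wx^a\del^b\in\del^{w-a+b}\,\CC[\theta]$. By \eqref{eq-shift}, all exponents
$w-a+b$ can be traded for a single one, so that
\[
\del^wm=\del^vp(\theta)e
\]
for some $v\in\NN^n$ and $p\in\CC[\theta]$. Injectivity on $M/N$ gives $p\in J$.
Injectivity on $M$ gives $p(\theta)e\ne0$, so $p$ does not vanish identically on
$Y$. Thus $\Var(J)$ is empty. By the Nullstellensatz, $1\in J$, that is,
$e\in N$.
\end{proof}

\end{document}
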